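\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\w}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problemA}{Problem A}
\newtheorem*{problemB}{Problem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}


\begin{document}
\title[Riesz bases of exponentials on products]{Riesz bases of exponentials on products whose factors have none}
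\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $d\ge1$, we construct a bounded measurable set $\Omega\subset\R^d$ such that $L^2(\Omega)$ has no Riesz basis of exponentials while $L^2(\Omega\times[0,1])$ has one. For orthogonal bases this cannot happen, by a theorem of Greenfeld and Lev. We also construct two bounded sets, in any prescribed dimensions, such that their product has a Riesz basis of exponentials and neither of them does.

Both results come from a congruence. For each $q\ge2$ there is a bounded set such that $c$ well separated integer translates of it can be placed so as to carry a Riesz basis of exponentials if and only if $q$ divides $c$. The sets are obtained by selecting coordinates in the fibers of a Paley-Wiener space, and the obstruction is the integrality of a Fredholm index.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded measurable set of positive measure. A countable set $\Lambda\subset\R^d$ is a \emph{Riesz spectrum} for $\Omega$ if the exponentials $e^{2\pi i\la\cdot x}$, $\la\in\Lambda$, form a Riesz basis of $L^2(\Omega)$. Equivalently, the functions of the Paley-Wiener space $PW_\Omega$ can be sampled on $\Lambda$ in a stable way and without redundancy.

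In this article we study how the existence of a Riesz spectrum behaves under Cartesian products. One direction is elementary, since the product of two Riesz spectra is a Riesz spectrum for the product of the sets. The converse leads to two problems.

\begin{problemA}
Let $I$ be an interval. If the cylinder $\Omega\times I$ has a Riesz spectrum, must $\Omega$ have one?
\end{problemA}

\begin{problemB}
If $\Omega\times\Omega'$ has a Riesz spectrum, must at least one of the factors have one?
\end{problemB}

These problems ask whether the addition of variables can remove an obstruction to non-redundant sampling. There are good reasons to expect that it cannot. For orthogonal bases the answer to Problem A is affirmative, and for Riesz bases it is affirmative for some classes of sets that are irregular enough to contain examples with no Riesz spectrum.

We prove that the answer to both problems is negative, in every dimension. For each $d\ge1$ there is a bounded measurable $\Omega\subset\R^d$ with no Riesz spectrum such that $\Omega\times I$ has one (Theorem \ref{thm-cylinder}). For all $d,d'\ge1$ there are bounded measurable sets $\Omega\subset\R^d$ and $\Omega'\subset\R^{d'}$, neither with a Riesz spectrum, whose product has one (Theorem \ref{thm-product}). The reason is that the obstruction to a Riesz spectrum can have finite order. For every $q\ge2$ we find a set such that a union of $c$ well separated integer translates of it can have a Riesz spectrum exactly when $q$ divides $c$.

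Our construction resembles the treatment of Paley-Wiener spaces by Cabrelli and Mosquera \cite{CM16}. The fibers of $PW_\Omega$ are coordinate subspaces of $\ell^2(\Z^d)$. A set can therefore be manufactured by selecting coordinates in each fiber, and then studied through finite matrices with a block structure. In \cite{CM16} a fixed number of coordinates is selected so as to capture the most energy of some data, and the outcome is an optimal multi-tile. Here the selection is dictated by a flow modulo $q$ along finitely many irrational directions. The number of selected coordinates is then a constant plus a discrete divergence divided by $q$.

When $q$ copies of the set are available, the denominator disappears and we construct a basis fiber by fiber. For a single copy, we associate to a hypothetical Riesz spectrum a bounded matrix on almost every orbit of the irrational translations. Certain compressions of this matrix are Fredholm, and their index is forced to be a fraction that is not an integer.

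\subsection{Previous work}
Riesz spectra are known to exist for bounded lattice multi-tiles \cite{GL14,Ko15,AAC15}, for finite unions of intervals or of axis-parallel boxes \cite{KN15,KN16}, and for convex polytopes with symmetric faces \cite{DL22}. The first set without a Riesz spectrum was found by Kozma, Nitzan and Olevskii \cite{KNO23}. Recently Wan \cite{Wan26} and Ortega-Cerd\`a \cite{OC26} proved that balls in dimension at least two have none, triangles are treated in \cite{OC26}, and Lee \cite{Lee26} gave simple examples among countable unions of intervals.

Greenfeld and Lev \cite{GrL16} proved that a cylinder over a bounded measurable set has an orthogonal basis of exponentials if and only if its base has one. They studied general products in \cite{GrL20}. Somlai \cite{So24} showed that a product can have an orthogonal basis of exponentials although one of its factors does not. That result concerns orthogonality and does not exclude Riesz bases on the factors.

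The closest work to ours is \cite{Cyl26}. It considers bases $\Omega\subset\R$ made of intervals whose endpoints have finitely many accumulation points, and shows that a Riesz spectrum for the cylinder forces a cancellation condition near those points. When the accumulation points lie in an arithmetic progression, in particular when there are at most two, the condition is sufficient for $\Omega$, so Problem A has an affirmative answer for such sets. As far as we know, Problems A and B were open for general bounded sets.

Several of our tools come from earlier work. Vandermonde matrices on fibers are used in \cite{KN15}, and fiber matrices for multi-tiles in \cite{Ko15,AAC15}. Comparing a set with many of its translates, and averaging to discard boundary terms, is the method of \cite{KNO23}. Lemma \ref{compact} is a form of the homogeneous approximation property \cite{RS95,GR96}. The index we use is related to Kitaev's flow of a unitary matrix \cite{Ki06}, and the case $q=2$ is reminiscent of Laczkovich's graph with no measurable perfect matching \cite{La88}.

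\subsection{Organization of the paper}
Section \ref{prelim} contains the notation and some general facts on Riesz spectra. In Section \ref{flows} we associate a set to a flow and construct a basis on $q$ copies of it. In Section \ref{none} we choose a flow for which no basis exists unless the number of copies is a multiple of $q$. Problems A and B are solved in Section \ref{products}.

\section{Preliminaries}\label{prelim}

We write $Q=[0,1)^d$ and $K=[-1,1]^d$, and $\langle x\rangle$ is the representative in $Q$ of $x$ modulo $\Z^d$. Distances in $\R^d$ are measured in the maximum norm. Functions in $L^2(E)$ are extended by zero outside $E$. Standard material on Riesz bases and exponential systems can be found in \cite{Ch16,OU16}.

\subsection{Riesz spectra}
It is convenient to work in the groups $\R^d\times\Z^k$, $k\ge0$, with the product of Lebesgue and counting measure. For $\gamma\in\R^{d+k}$ put $e_\gamma(x)=e^{2\pi i\gamma\cdot x}$ and $\widehat f(\gamma)=\int f\,\overline{e_\gamma}$.

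\begin{definition}
Let $E\subset\R^d\times\Z^k$ be bounded and measurable. A countable family $(\gamma_\iota)$ is a \emph{Riesz spectrum} for $E$ if $(e_{\gamma_\iota})$ is a Riesz basis of $L^2(E)$. Equivalently, the sampling operator $f\mapsto(\widehat f(\gamma_\iota))_\iota$ is an isomorphism of $L^2(E)$ onto $\ell^2$.
\end{definition}

The product of two Riesz spectra is a Riesz spectrum for the product set. We also use the following well known facts.

\begin{lemma}\label{standard}
Let $\Lambda$ be a Riesz spectrum for a bounded set $\Omega\subset\R^d$.
\begin{enumerate}
\item[(i)] There are $B_0,B_1>0$ such that for every $\tau\in\R^d$ and $f\in L^2(\Omega+\tau)$,
\[
B_0\|f\|^2\le\sum_{\la\in\Lambda}|\widehat f(\la)|^2\le B_1\|f\|^2 .
\]
\item[(ii)] $\Lambda$ is uniformly discrete. For every bounded $U\subset\R^d$ there is $B_U$ such that, for $f\in L^2(U)$, $\xi\in\R^d$ and $(c_\la)\in\ell^2(\Lambda)$,
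\[
\sum_\la|\widehat f(\la-\xi)|^2\le B_U\|f\|^2,\qquad
\int_U\Big|\sum_\la c_\la e_\la\Big|^2\le B_U\sum_\la|c_\la|^2 .
\]
\end{enumerate}
\end{lemma}

The next two lemmas convert a discrete variable into a continuous one. The first is a version of the Paley-Wiener perturbation argument.

\begin{lemma}\label{fold}
Suppose that a bounded set $E\subset\R^d\times\Z^k\times\Z$ has a Riesz spectrum, and let $\ee$ be a coordinate vector of $\R^d$. For every sufficiently large integer $M$, the image of $E$ under $(x,m,j)\mapsto(x+Mj\ee,m)$ has a Riesz spectrum.
\end{lemma}

\begin{proof}
Let $(\la_\iota,\beta_\iota,b_\iota)$ be the spectrum and $T$ its sampling operator. For large $M$ the map is injective on $E$, and it identifies $f\in L^2(E)$ isometrically with a function $f_M$ on the image. Choose $\theta_\iota\in[0,1/M)$ with $M(\la_\iota\cdot\ee+\theta_\iota)\equiv b_\iota\pmod 1$. Then
\[
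\widehat{f_M}(\la_\iota+\theta_\iota\ee,\beta_\iota)=\widehat f(\la_\iota+\theta_\iota\ee,\beta_\iota,b_\iota)
=\sum_{s\ge0}\frac{(-2\pi i\theta_\iota)^s}{s!}\,\big(T((x\cdot\ee)^sf)\big)_\iota .
\]
If $|x\cdot\ee|\le R$ on $E$, this operator differs from $T$ by at most $\|T\|(e^{2\pi R/M}-1)$ in norm. Hence it is an isomorphism for large $M$.
\end{proof}

\begin{lemma}\label{cyl}
If $\Omega\times\{1,\dots,q\}\subset\R^d\times\Z$ has a Riesz spectrum, then $\Omega\times I\subset\R^{d+1}$ has a Riesz spectrum for every bounded interval $I$ of positive length.
\end{lemma}

\begin{proof}
By an affine change of variable we may take $I=[1,q+1)$. Let $(\la_\iota,b_\iota)$ be the spectrum and $T$ its sampling operator. For $f\in L^2(\Omega\times I)$ and $y\in[0,1)$ put $f_y(x,j)=f(x,j+y)$. For $k\in\Z$,
\[
\widehat f(\la_\iota,b_\iota+k)=\int_0^1e^{-2\pi iky}\,e^{-2\pi ib_\iota y}\,(Tf_y)_\iota\,dy .
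\]
The map $f\mapsto(Tf_y)_y$ is an isomorphism onto $L^2([0,1),\ell^2)$. Multiplying by $e^{-2\pi ib_\iota y}$ and taking Fourier coefficients in $y$ are unitary operations. So the points $(\la_\iota,b_\iota+k)$ form a Riesz spectrum.
\end{proof}

\subsection{Fibers}
For $x\in Q$, the fiber space of $PW_\Omega$ at $x$ is $\ell^2(\{k\in\Z^d:x+k\in\Omega\})$; see \cite{CM16}. Conversely, any measurable selection of coordinates defines a set. We will use a finite set of labels $p$, called \emph{slots}, placed at distinct points $t_p\in\Z^d$. If $A_p\subset Q$ is the set of $x$ at which the slot $p$ is selected, the resulting set is $\bigcup_p(A_p+t_p)$.

\subsection{Fredholm operators}
The index of a Fredholm operator is $\ind T=\dim\ker T-\dim\ker T^*$. A compact perturbation of a Fredholm operator is Fredholm with the same index. A finite direct sum of bounded operators is Fredholm if and only if all the summands are, and then the indices add. See \cite[Chapter XI]{Co90}.

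\section{Riesz bases for sets defined by flows}\label{flows}

Fix $d\ge1$ and $q\ge2$, and put $P=q^2-1$ and $L=qP$. For $k\in\Z/q\Z$ let $[k]\in\{0,\dots,q-1\}$ be its representative. Let $u_0,\dots,u_q$ be the canonical basis of $\Z^{q+1}$. Choose $\alpha_0,\dots,\alpha_q\in\R^d$ such that
\[
m\cdot\alpha:=\sum_{a=0}^qm_a\alpha_a\notin\Z^d\qquad\text{for all }m\in\Z^{q+1}\setminus\{0\}.
\]
Denote by $G$ the countable group generated by $\Z^d$ and the $\alpha_a$.

\begin{definition}
A \emph{flow} is a family $\si$ of functions $\si_a:\Z^{q+1}\to\Z/q\Z$, $0\le a\le q$, such that
\[
\sum_a\big(\si_a(m)-\si_a(m-u_a)\big)=0\qquad\text{for all }m.
\]
A \emph{periodic flow} is a family $\w$ of measurable $\Z^d$-periodic functions $\w_a:\R^d\to\Z/q\Z$ such that $\sum_a(\w_a(x)-\w_a(x-\alpha_a))=0$ for all $x$. It induces for each $x$ the flow $\w^x_a(m)=\w_a(x+m\cdot\alpha)$.
\end{definition}

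We think of $\si_a(m)$ as the value on the edge from $m$ to $m+u_a$. When $q=2$, a flow is a subgraph of $\Z^3$ with all degrees even. For a flow $\si$ put
\[
\nu_\si(m)=\frac1q\sum_a\big((q-1)[\si_a(m)]+[\si_a(m-u_a)]\big).
\]
This is an integer by the flow condition, and $0\le\nu_\si(m)\le P$.

The set of slots is a disjoint union $\Ss=\Ss_1\cup\Ss_2\cup\Ss_0$, where
\[
\Ss_1=\{(a,j):0\le a\le q,\ 1\le j\le q-1\},\qquad\Ss_2=\{1,\dots,P\},
\]
and $\Ss_0$ has $2L$ elements. Note that $\#\Ss_1=P$. The slots selected by $\si$ at the vertex $m$ are
\[
O_\si(m)=\{(a,j)\in\Ss_1:j\le[\si_a(m)]\}\cup\{h\in\Ss_2:h>\nu_\si(m)\}\cup\Ss_0 .
\]
This set depends only on the values of $\si$ on the edges that meet $m$, and
\begin{equation}\label{count}
\#O_\si(m)=P+2L+\frac1q\sum_a\big([\si_a(m)]-[\si_a(m-u_a)]\big).
\end{equation}
Finally, for a periodic flow $\w$ define
\begin{equation}\label{Ap}
A_p=A_p(\w)=\{x\in Q:p\in O_{\w^x}(0)\},\qquad p\in\Ss .
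\end{equation}
In particular $A_p=Q$ for $p\in\Ss_0$. With this notation, the result of this section reads as follows.

\begin{theorem}\label{existence}
For every periodic flow $\w$ there are distinct points $t_p\in\Z^d$, $p\in\Ss$, such that, for $\Omega=\bigcup_p(A_p+t_p)$, the set $\Omega\times\{1,\dots,q\}\subset\R^d\times\Z$ has a Riesz spectrum.
\end{theorem}

\begin{proof}
Let $\Hh$ be the space of families $f=(f_{p,j})$ with $f_{p,j}\in L^2(A_p)$, $p\in\Ss$, $1\le j\le q$. Put $\zeta=e^{-2\pi i/(q+1)}$ and
\[
F_{p,b}=\sum_{j=1}^q\zeta^{bj}f_{p,j},\qquad 0\le b\le q .
\]
The map $f\mapsto(F_{p,b})_{p\in\Ss,\,1\le b\le q}$ is an automorphism of $\Hh$, and
\begin{equation}\label{sumzero}
F_{p,0}=-(F_{p,1}+\dots+F_{p,q}).
\end{equation}
Let $\Hh'$ be the part of $\Hh$ that corresponds to the slots in $\Ss'=\Ss_1\cup\Ss_2$.

We first construct an isomorphism of $\Hh'$ onto $L^2(Q,\C^L)$. Let $\mathcal F=(e^{2\pi ikl/L})_{k,l=0}^{L-1}$ be the Fourier matrix. Label its columns as $v_{p,b}$, with $p\in\Ss_1$ and $1\le b\le q$. For $h\in\Ss_2$ let $v_{h,b}$ be the canonical vector of $\C^L$ with number $q(h-1)+b$. Put $\beta_{p,b}=\alpha_a$ if $p=(a,j)\in\Ss_1$ and $b=q$, and $\beta_{p,b}=0$ in all other cases. Define
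\[
SF(x)=\sum_{p\in\Ss'}\sum_{b=1}^qF_{p,b}(\langle x-\beta_{p,b}\rangle)\,v_{p,b},\qquad x\in Q .
\]
Fix $x$ and write $\nu=\nu_{\w^x}(0)$. The term $(p,b)$ is present at $x$ when $\langle x-\beta_{p,b}\rangle\in A_p$. The number of such terms with $p\in\Ss_1$ is
\[
\sum_a\big((q-1)[\w_a(x)]+[\w_a(x-\alpha_a)]\big)=q\nu .
\]
Those with $p\in\Ss_2$ contribute the canonical vectors with numbers $q\nu+1,\dots,L$. The first $q\nu$ coordinates of any $q\nu$ columns of $\mathcal F$ form an invertible Vandermonde matrix, so the vectors present at $x$ are a basis of $\C^L$. Only finitely many bases occur, and therefore $S$ is an isomorphism. Its Fourier coefficients are
\[
\big(\widehat{SF}(k)\big)_l=\sum_{p\in\Ss'}\sum_{b=1}^qM_{l,p,b}(k)\,\widehat F_{p,b}(k),\qquad k\in\Z^d,\ 1\le l\le L,
\]
where $M_{l,p,b}(k)=e_k(-\beta_{p,b})(v_{p,b})_l$ has modulus at most one.

Next we use the slots in $\Ss_0$ to replace these coefficients by unimodular ones. Let $y_1,\dots,y_L$ be the rows of $\mathcal F$, and define vectors in $\C^{2L}=\C^{\Ss_0}$ by
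\[
z_l=(y_l,y_l),\qquad z_l^\pm=(e^{\pm i\pi/3}y_l,\,e^{\mp i\pi/3}y_l).
\]
All their entries are unimodular. Since $z_l^++z_l^-=z_l$ and $z_l^+-z_l^-=i\sqrt3\,(y_l,-y_l)$, the $2L$ vectors $z_l^\pm$ form a basis. A complex number of modulus at most two is a sum of two unimodular numbers, so we can write
\[
1+M_{l,p,b}(k)=w^+_{l,p,b}(k)+w^-_{l,p,b}(k),\qquad|w^\pm_{l,p,b}(k)|=1 .
\]
For $k\in\Z^d$ and $1\le l\le L$ consider the functionals
\begin{align*}
T^\pm_{k,l,b}f&=\sum_{p\in\Ss_0}z_l^\pm(p)\widehat F_{p,b}(k)+\sum_{p\in\Ss'}w^\pm_{l,p,b}(k)\widehat F_{p,b}(k),\qquad1\le b\le q,\\
T_{k,l,0}f&=\sum_{p\in\Ss_0}z_l(p)\widehat F_{p,0}(k)+\sum_{p\in\Ss'}\widehat F_{p,0}(k).
\end{align*}
Together they define a bounded operator $T:\Hh\to\ell^2$. By \eqref{sumzero},
\begin{equation}\label{elim}
T_{k,l,0}f+\sum_{b=1}^q\big(T^+_{k,l,b}f+T^-_{k,l,b}f\big)=\big(\widehat{SF}(k)\big)_l .
\end{equation}
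Replacing $T_{k,l,0}$ by the left side of \eqref{elim} is an invertible operation on $\ell^2$, and it makes $T$ block triangular. One diagonal block is $S$ followed by the Fourier transform. The other applies the invertible matrix with rows $z_l^\pm$ to each vector $(\widehat F_{p,b}(k))_{p\in\Ss_0}$. It is an isomorphism because $A_p=Q$ for $p\in\Ss_0$. Hence $T$ is an isomorphism.

Now identify $\Hh$ with $L^2(E)$, where
\[
E=\bigcup_{p\in\Ss}A_p\times\{1,\dots,q\}\times\{\mathbf 1_p\}\subset\R^d\times\Z\times\Z^{\Ss}
\]
and $\mathbf 1_p$ is the canonical vector of $\Z^\Ss$. Each of our functionals has the form $\sum_{p,j}\eta_p\zeta^{bj}\widehat f_{p,j}(k)$ with $|\eta_p|=1$, so it is a value of the Fourier transform of $f$ on this group. Thus $E$ has a Riesz spectrum. We apply Lemma \ref{fold} successively to the coordinates of $\Z^\Ss$, with increasing integers $M_p$. This gives the theorem with $t_p=M_p\ee$.
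\end{proof}

\section{Sets with no Riesz spectrum}\label{none}

\subsection{The choice of the flow}
We construct a periodic flow that contains many small copies of every finitely supported flow. Enumerate the finitely supported flows as $\si^1,\si^2,\dots$. Let $V_j\subset\Z^{q+1}$ be a finite nonempty set containing both ends of every edge on which $\si^j$ is nonzero.

Put $\w^{(0)}=0$. At stage $n\ge1$, let $\Sigma_n$ be the union of the boundaries of the cells $Q+k$, $k\in\Z^d$, and of all the cubes introduced at earlier stages. It is a closed $\Z^d$-periodic null set. We make three choices.

First, choose $r_n$, the reciprocal of an integer, such that
\begin{equation}\label{rn}
|\{x\in Q:\dist(x,\Sigma_n)\le2r_n\}|\le2^{-n},
\end{equation}
and divide $Q$ into subcubes of side $r_n$. Note that $r_n\to0$.

Second, choose disjoint finite sets $Z_{n,1},\dots,Z_{n,n}\subset Q$, each with $n$ points in every subcube. We require that no nontrivial integer combination of the points of $Z_n=\bigcup_jZ_{n,j}$ belongs to $G$. Almost every choice has this property.

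Third, for $0<\delta_n\le r_n$ and $z\in Z_{n,j}$ introduce the cubes $z+m\cdot\alpha+k+\delta_nK$, with $m\in V_j$ and $k\in\Z^d$. Let $C_n(z)$ be their union, and put
\[
X_n(z)=\bigcup_{z'\in Z_n\setminus\{z\}}\big(C_n(z')-z\big).
\]
We take $\delta_n$ so small that:
\begin{enumerate}
\item[(a)] all the cubes of stage $n$ are pairwise disjoint;
\item[(b)] the sets $X_n(z)$, $z\in Z_n$, are pairwise disjoint;
\item[(c)] $|Q\cap\bigcup_zC_n(z)|\le2^{-n}\min(\{1\}\cup\{\delta_k^d/\#Z_k:1\le k<n\})$.
\end{enumerate}
This is possible by the choice of $Z_n$. For (b), note that if $z_1\ne z_2$, $z_1'\ne z_1$ and $z_2'\ne z_2$, then $(z_1'-z_1)-(z_2'-z_2)$ is a nontrivial combination, because $z_2$ has a positive coefficient in it.

Now define
\begin{equation}\label{stage}
\w^{(n)}_a=\w^{(n-1)}_a+\sum_{j\le n}\ \sum_{z\in Z_{n,j}}\ \sum_{m\in V_j}\si^j_a(m)\,\chi_{z+m\cdot\alpha+\Z^d+\delta_nK}.
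\end{equation}
This is a periodic flow. The functions $\w^{(n-1)}_a$ and $\w^{(n-1)}_a(\cdot-\alpha_a)$ are locally constant outside $\Sigma_n$. By (c) and the Borel-Cantelli lemma, outside a $G$-invariant null set the sequence $\w^{(n)}(x)$ is eventually constant. Let $\w(x)$ be its final value, and set $\w=0$ on that null set. Then $\w$ is a periodic flow.

\begin{theorem}\label{nonexistence}
Let $\w$ be the periodic flow just constructed, and $A_p$ the sets in \eqref{Ap}. Let $c\ge1$, and let $t_{p,i}$, with $p\in\Ss$ and $1\le i\le c$, be distinct points of $\Z^d$. If
\[
\Omega=\bigcup_{p,i}(A_p+t_{p,i})
\]
has a Riesz spectrum, then $q$ divides $c$.
\end{theorem}

The proof takes the rest of the section. From now on $\Lambda$ is a Riesz spectrum for $\Omega$. We put $\Pp=\Ss\times\{1,\dots,c\}$ and write $t_p$ for $p\in\Pp$. Let $\Omega_n$ be defined as $\Omega$, with $\w^{(n)}$ in place of $\w$. By construction,
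\begin{equation}\label{geometry}
\partial\Omega_{n-1}\subset\Sigma_n,\qquad
\Omega_{n-1}\triangle\Omega_n\subset\bigcup_{z\in Z_n}C_n(z),\qquad
|\Omega\triangle\Omega_n|\le\#\Pp\,\frac{2^{-n}\delta_n^d}{\#Z_n}.
\end{equation}

\subsection{The matrix associated to a Riesz spectrum}
Let $(g_\la)\subset L^2(\Omega)$ be the dual basis of $(e_\la)$, and put $h_\la=e_{-\la}g_\la$. For compactly supported $f\in L^2(\R^d)$ define
\[
\Pi f=\sum_{\la\in\Lambda}\widehat f(\la)\,g_\la .
\]
This is the function in $L^2(\Omega)$ whose Fourier transform agrees with $\widehat f$ on $\Lambda$. Fix a bounded set $U$ containing $Q+t_p+K$ for all $p\in\Pp$, and put $\kappa=(1+B_U/B_0)^{1/2}$.

\begin{lemma}\label{exchange}
Let $f\in L^2(U)$ and $g=f-\Pi f$. Then $\|\Pi f\|\le\kappa\|f\|$, and
\[
\|g\|\le\kappa\,\|\chi_{\R^d\setminus(\Omega+\tau)}\,g\|\qquad\text{for every }\tau\in\R^d.
\]
\end{lemma}

\begin{proof}
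The first bound follows from Lemma \ref{standard}. For the second, write $g=g_1+g_2$ with $g_1=\chi_{\Omega+\tau}g$. Since $\widehat g=0$ on $\Lambda$, we have
$B_0\|g_1\|^2\le\sum_\la|\widehat{g_1}(\la)|^2=\sum_\la|\widehat{g_2}(\la)|^2\le B_U\|g_2\|^2$.
\end{proof}

\begin{lemma}\label{compact}
The set $\{h_\la:\la\in\Lambda\}$ is relatively compact in $L^2(\R^d)$. In particular,
\[
\lim_{s\to0}\,\sup_\la\|h_\la(\cdot+s)-h_\la\|=0,\qquad\lim_{|Y|\to0}\,\sup_\la\int_Y|g_\la|^2=0 .
\]
\end{lemma}

\begin{proof}
Let $S_\xi f=\sum_\la\widehat f(\la-\xi)e_{\la-\xi}$ be the frame operator of $\Lambda-\xi$ on $L^2(\Omega)$. Then $B_0\le S_\xi\le B_1$ and $h_\la=S_\la^{-1}\chi_\Omega$. For fixed $f\in L^2(\Omega)$,
\[
\sum_{|\la-\xi|>R}|\widehat f(\la-\xi)|^2\to0\quad\text{as }R\to\infty,\text{ uniformly in }\xi .
\]
This is clear for smooth compactly supported functions, and it extends by density and Lemma \ref{standard}(ii). The terms of $S_\xi f$ with $|\la-\xi|\le R$ are bounded in number and lie in a compact subset of $L^2(\Omega)$. Hence $\{S_\xi f:\xi\in\R^d\}$ is totally bounded.

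The operators $S_\xi$ are uniformly bounded, so the same holds when $f$ ranges over a totally bounded set. By induction, $\{(I-S_\xi/B_1)^k\chi_\Omega:\xi\in\R^d\}$ is totally bounded for each $k$. The series $S_\xi^{-1}=B_1^{-1}\sum_k(I-S_\xi/B_1)^k$ converges in norm uniformly in $\xi$, and the lemma follows.
\end{proof}

The next lemma finds places where a family indexed by $\Lambda$ is evenly distributed at the scale $1/\delta_n$.

\begin{lemma}\label{average}
Let $(c_\la)_{\la\in\Lambda}$ be a relatively compact family in a Hilbert space $\Hh$. There are $w\in\Hh$ and points $\xi_n\in\R^d$ such that, along a subsequence,
\[
\delta_n^d\sum_\la\psi(\delta_n(\la-\xi_n))\,c_\la\longrightarrow w\int_{\R^d}\psi\qquad\text{for every Schwartz function }\psi .
\]
\end{lemma}

\begin{proof}
For a half-open axis-parallel cube $J$ of side at least one, put $\mu(J)=|J|^{-1}\sum_{\la\in\Lambda\cap J}c_\la$. These means lie in a fixed compact set. Let $A(\ell)$ be the supremum of $\|\mu(J)\|$ over the cubes of side $\ell$. Packing a cube of side $\ell'\ge\ell$ with cubes of side $\ell$ gives $A(\ell')\le A(\ell)+C\ell/\ell'$. Therefore $A(\ell)$ has a limit $A$ as $\ell\to\infty$.

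Fix $k\in\N$. Choose cubes $J_n$ of side $k/\delta_n$ with $\|\mu(J_n)\|\to A$, and divide $J_n$ into $k^{2d}$ cubes $J'$ of side $1/(k\delta_n)$. Since $\mu(J_n)$ is the average of the $\mu(J')$,
\begin{align*}
k^{-2d}\sum_{J'}\|\mu(J')-\mu(J_n)\|^2&=k^{-2d}\sum_{J'}\|\mu(J')\|^2-\|\mu(J_n)\|^2\\
&\le A\big(1/(k\delta_n)\big)^2-\|\mu(J_n)\|^2\longrightarrow0 .
\end{align*}
So we can choose $n_k>n_{k-1}$ such that, for $n=n_k$, the cubes $J'$ have side at least one and $\|\mu(J')-\mu(J_n)\|\le1/k$ for all of them. Let $\xi_{n_k}$ be the center of this cube. Passing to a subsequence, its mean converges to some $w$.

In the sum of the statement, with $n=n_k$, the terms with $\la\notin J_n$ contribute $o(1)$ by the decay of $\psi$. For $\la\in J'$ replace $\la$ in the argument of $\psi$ by the center $\xi_{J'}$ of $J'$. The total error is $O(1/k)$, by the decay of $\nabla\psi$. What remains is $\sum_{J'}k^{-d}\psi(\delta_n(\xi_{J'}-\xi_n))\mu(J')$, which converges to $w\int\psi$.
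\end{proof}

Fix a smooth function $\varphi$ supported in $K$ with $\|\varphi\|=1$. Given points $\xi_n$, define
\[
\varphi_{n,y}(x)=\delta_n^{-d/2}\varphi\big((x-y)/\delta_n\big)\,e_{\xi_n}(x-y).
\]
Then
\begin{equation}\label{Piphi}
\Pi\varphi_{n,y}=\delta_n^{d/2}\sum_\la\widehat\varphi(\delta_n(\la-\xi_n))\,e_\la(-y)\,g_\la .
\end{equation}
For a suitable choice of the $\xi_n$, the operator $\Pi$ acts on these bumps through scalars.

\begin{proposition}\label{kernel}
There are points $\xi_n$ and functions $W_s\in L^2(\Omega)$, $s\in G$, such that along a subsequence, for almost every $y\in\R^d$ and all $s\in G$,
\begin{equation}\label{local}
\big\|\chi_{y+\delta_nK}\,\Pi\varphi_{n,y-s}-W_s(y)\,\varphi_{n,y}\big\|\longrightarrow0 .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\epsilon_s>0$ with $\sum_{s\in G}\epsilon_s^2<\infty$. By Lemma \ref{compact}, the vectors $c_\la=(\epsilon_se_\la(s)h_\la)_{s\in G}$ form a relatively compact family in $\bigoplus_{s\in G}L^2(\Omega)$. Apply Lemma \ref{average} and write $w=(\epsilon_sW_s)_s$.

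For $v\in K$ let $\psi_v=\widehat\varphi\,e_v$, so that $\int\psi_v=\varphi(v)$. By \eqref{Piphi}, the square of the norm in \eqref{local} is $\int_K|F_n(y,v)-W_s(y)\varphi(v)|^2dv$, where
\[
F_n(y,v)=\delta_n^d\sum_\la\psi_v(\delta_n(\la-\xi_n))\,e_\la(s)\,h_\la(y+\delta_nv).
\]
The sums $\delta_n^d\sum_\la|\widehat\varphi(\delta_n(\la-\xi_n))|$ are bounded. By Lemma \ref{compact}, replacing $h_\la(y+\delta_nv)$ by $h_\la(y)$ therefore changes $F_n(\cdot,v)$ by $o(1)$ in $L^2(\R^d)$. Lemma \ref{average} now gives $F_n(\cdot,v)\to\varphi(v)W_s$ in $L^2(\R^d)$ for each $v$, with norms bounded uniformly in $v$.

By dominated convergence, the left side of \eqref{local} tends to zero in $L^2(dy)$. A diagonal subsequence converges almost everywhere for every $s$.
\end{proof}

From now on $n$ runs along this subsequence, and $W_s$ is taken to vanish at every point outside $\Omega$. Call $x\in Q$ \emph{regular} if every $y\in x+G$ satisfies \eqref{local} for all $s\in G$, and also satisfies
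\begin{equation}\label{regular}
\w^{(n-1)}(y)=\w(y),\qquad\dist(y,\Sigma_n)>2r_n\qquad\text{for all large }n .
\end{equation}
By \eqref{rn} and the Borel-Cantelli lemma, almost every $x$ is regular.

The elements of $\X=\Z^{q+1}\times\Pp$ are called \emph{sites}, and we say that $(m,p)$ lies over the vertex $m$. For $x\in Q$ they label the distinct points
\[
y_x(m,p)=\langle x+m\cdot\alpha\rangle+t_p .
\]
For a flow $\si$, let $O(\si)$ be the set of sites $(m,p)$ with $p\in O_\si(m)\times\{1,\dots,c\}$. Thus $y_x(s)\in\Omega$ if and only if $s\in O(\w^x)$. Define a matrix on $\X$ by
\[
W^x(s,s')=W_{y_x(s)-y_x(s')}\big(y_x(s)\big).
\]
Its rows vanish outside $O(\w^x)$.

Let $x$ be regular, $\V\subset\X$ finite and $v\in\ell^2(\V)$. Put
\begin{equation}\label{test}
f_n=\sum_{s\in\V}v_s\,\varphi_{n,y_x(s)},\qquad N_n=\bigcup_{s\in\V}\big(y_x(s)+\delta_nK\big).
\end{equation}
For large $n$ these cubes are disjoint, and \eqref{local} gives
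\begin{equation}\label{matrix}
\Big\|\chi_{N_n}\Pi f_n-\sum_{s\in\V}(W^xv)_s\,\varphi_{n,y_x(s)}\Big\|\longrightarrow0 .
\end{equation}
Since $\|\Pi f_n\|\le\kappa\|v\|$ for large $n$ and $\V$ is arbitrary, $W^x$ is a bounded operator on $\ell^2(\X)$, with
\begin{equation}\label{bounded}
\|W^x\|\le\kappa .
\end{equation}

\subsection{Exchange of sites}
Adding a flow $\si$ to $\w^x$ selects some new sites and releases others. Denote these two sets by
\[
D^+(\si)=O(\w^x+\si)\setminus O(\w^x),\qquad D^-(\si)=O(\w^x)\setminus O(\w^x+\si).
\]
Let $W^x[\si]:\ell^2(D^+(\si))\to\ell^2(D^-(\si))$ be the corresponding submatrix of $W^x$.

\begin{proposition}\label{invertible}
For almost every $x\in Q$, the operator $W^x[\si]$ is invertible with $\|W^x[\si]^{-1}\|\le\kappa$ for every finitely supported flow $\si$.
\end{proposition}

\begin{proof}
There are countably many such flows, so we may fix $\si=\si^j$ and take $n\ge j$. Put $\V=V_j\times\Pp$, which contains $D^\pm=D^\pm(\si)$. Summing \eqref{count} over the vertices shows that $\#D^+=\#D^-$. So it is enough to prove
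\begin{equation}\label{goal}
\|v\|\le\kappa\,\|W^x[\si]v\|\qquad\text{for }v\in\ell^2(D^+).
\end{equation}
We will apply Lemma \ref{exchange} with a translation that moves one of the small copies of $\si$ onto the orbit of $x$.

\smallskip
\emph{Step 1: two negligible sets.} Define
\[
\Phi_n(x,y)=\sum_{s\in\V}|\Pi\varphi_{n,y_x(s)}(y)|^2,\qquad
Y_n=(\Omega\setminus\Omega_{n-1})\cup\{y\in\Omega:\dist(y,\Sigma_n)\le r_n\},
\]
and
\[
a_n(x)=\int_{Y_n}\Phi_n(x,y)\,dy+\sum_{z\in Z_n}\int_{(\Omega_n\setminus\Omega)+x-z}\Phi_n(x,y)\,dy .
\]
We claim that $\int_Qa_n\to0$. Put $b_\la=\delta_n^{d/2}\widehat\varphi(\delta_n(\la-\xi_n))$, so that $\sum_\la|b_\la|^2\le B_U$.

For $s=(m,p)$, the map $x\mapsto y_x(s)$ is a measure preserving bijection of $Q$ onto $Q+t_p$. By \eqref{Piphi} and Lemma \ref{standard}(ii), used in the variable $y_x(s)$,
\[
\int_Q\int_{Y_n}|\Pi\varphi_{n,y_x(s)}(y)|^2\,dy\,dx\le B_U\sum_\la|b_\la|^2\int_{Y_n}|g_\la|^2 .
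\]
This tends to zero by Lemma \ref{compact}, because $|Y_n|\to0$ by \eqref{rn} and \eqref{geometry}.

For the second term, \eqref{Piphi} gives $|\Pi\varphi_{n,y'}|\le\delta_n^{-d/2}\Psi_n$ for all $y'$, where $\Psi_n=\delta_n^{d/2}\sum_\la|b_\la||g_\la|$ is bounded in $L^2$ uniformly in $n$. Integrating first in $x$, the integral of the second term is at most
\[
\#\V\;\#Z_n\;\delta_n^{-d}\,|\Omega_n\setminus\Omega|\,\|\Psi_n\|^2=O(2^{-n}).
\]
This proves the claim. Along a further subsequence, $a_n(x)\to0$ almost everywhere. Fix a regular $x$ with this property.

\smallskip
\emph{Step 2: the translation.} By Lemma \ref{exchange}, $\int\Phi_n(x,y)\,dy\le\kappa^2\#\V$. The subcube that contains $x$ has $n$ points of $Z_{n,j}$. By (b), one of them, say $z_n$, satisfies
\begin{equation}\label{pigeon}
\int_{x+X_n(z_n)}\Phi_n(x,y)\,dy\le\kappa^2\,\#\V/n .
\end{equation}
Put $\tau_n=x-z_n$, so that $|\tau_n|\le r_n$. Given $v\in\ell^2(D^+)$, let $f_n$ and $N_n$ be as in \eqref{test}. We claim that for large $n$
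\begin{equation}\label{cover}
\Omega\setminus(\Omega+\tau_n)\subset Y_n\cup\big((\Omega_n\setminus\Omega)+\tau_n\big)\cup\big(x+X_n(z_n)\big)\cup N_n .
\end{equation}
Let $y$ belong to the left side and not to the first two sets on the right. Since $y\notin Y_n$, both $y$ and $y-\tau_n$ lie in $\Omega_{n-1}$. Since $y-\tau_n$ is in neither $\Omega$ nor $\Omega_n\setminus\Omega$, it is not in $\Omega_n$. By \eqref{geometry}, $y-\tau_n\in C_n(z')$ for some $z'\in Z_n$.

If $z'\ne z_n$, then $y\in x+X_n(z_n)$. If $z'=z_n$, then $y$ is within $\delta_n$ of a point of $x+m\cdot\alpha+\Z^d$ with $m\in V_j$. By \eqref{regular} this point lies in the same cell $Q+t_p$ as $y$, so it is $y_x(m,p)$ and $y\in N_n$. This proves \eqref{cover}.

Now $|\Pi f_n|^2\le\|v\|^2\Phi_n(x,\cdot)$. So Step 1, \eqref{pigeon} and \eqref{cover} give
\begin{equation}\label{outside}
\big\|\chi_{\R^d\setminus((\Omega+\tau_n)\cup N_n)}\,\Pi f_n\big\|\longrightarrow0 .
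\end{equation}

\emph{Step 3: the cubes of $N_n$.} Let $s=(m,p)\in\V\cap O(\w^x+\si)$. The cube $y_x(s)-\tau_n+\delta_nK$ is congruent modulo $\Z^d$ to $z_n+m\cdot\alpha+\delta_nK$, and it lies within $2r_n$ of $y_x(s)$. For large $n$, \eqref{regular} shows that it is contained in $Q+t_p$. Moreover, by \eqref{regular}, \eqref{stage} and (a), on this cube we have
\[
\w^{(n)}_a=(\w^x+\si)_a(m),\qquad\w^{(n)}_a(\cdot-\alpha_a)=(\w^x+\si)_a(m-u_a)
\]
for every $a$. Hence the cube is contained in $\Omega_n$. Therefore
\begin{equation}\label{inside}
\big\|\chi_{\R^d\setminus(\Omega+\tau_n)}\,\varphi_{n,y_x(s)}\big\|^2\le\|\varphi\|_\infty^2\,\delta_n^{-d}\,|\Omega_n\setminus\Omega|\longrightarrow0 .
\end{equation}

\emph{Step 4: conclusion.} Put $\widetilde f_n=f_n-\Pi f_n$. By \eqref{matrix},
\[
\chi_{N_n}\widetilde f_n=\sum_{s\in\V}(v-W^xv)_s\,\varphi_{n,y_x(s)}+o(1)\quad\text{in }L^2 .
\]
Since $W^xv$ vanishes on $D^+$, we get $\liminf\|\widetilde f_n\|\ge\|v\|$.

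On the other hand, outside $O(\w^x+\si)$ the vector $v-W^xv$ is supported in $D^-$, where it equals $-W^x[\si]v$. Together with \eqref{outside} and \eqref{inside}, this gives
\[
\limsup\big\|\chi_{\R^d\setminus(\Omega+\tau_n)}\widetilde f_n\big\|\le\|W^x[\si]v\| .
\]
Lemma \ref{exchange} now yields \eqref{goal}.
\end{proof}

\subsection{The discrete problem}
We finish by computing an index. For $0\le a\le q$, let $\rho^a$ take the value $1$ on the edges of the ray $0,u_a,2u_a,\dots$ and $0$ on all other edges. It is not a flow, because the flow condition fails at the origin. A sum of $q$ such rays is a flow. In particular we have the flows
\[
\theta^b=\sum_{a\ne b}\rho^a,\qquad0\le b\le q .
\]
Let $\mathcal R_a$ be the set of sites over the vertices $ku_a$, $k\ge1$.

\begin{lemma}\label{HS}
For almost every $x$ and all $a\ne a'$, the submatrix of $W^x$ with rows in $\mathcal R_a$ and columns in $\mathcal R_{a'}$ is Hilbert-Schmidt.
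\end{lemma}

\begin{proof}
Fix $p,p'\in\Pp$. In the term with indices $k,l$, substitute $\langle x+k\alpha_a\rangle$ for $x$. This gives
\begin{multline*}
\int_Q\sum_{k,l\ge1}\big|W^x\big((ku_a,p),(lu_{a'},p')\big)\big|^2dx\\
=\int_Q\sum_{k,l\ge1}\big|W^x\big((0,p),(lu_{a'}-ku_a,p')\big)\big|^2dx .
\end{multline*}
The vertices $lu_{a'}-ku_a$ are distinct. So the last sum runs over part of one row of $W^x$, and it is at most $\kappa^2$ by \eqref{bounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonexistence}]
Fix a regular $x$ for which Proposition \ref{invertible} and Lemma \ref{HS} hold.

We first show that each $W^x[\theta^b]$ is invertible. For $k\in\N$ and $a\ne b$, follow the ray from $0$ to $ku_a$, and continue to $k(u_0+\dots+u_q)$ along a path with nondecreasing coordinates. These $q$ paths have the same endpoints, so their sum $\theta^{b,k}$ is a finitely supported flow. It agrees with $\theta^b$ on any given edge when $k$ is large.

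Hence the coordinate projections $P_k^\pm$ onto $\ell^2(D^\pm(\theta^{b,k}))$ converge strongly to the projections $P^\pm$ onto $\ell^2(D^\pm(\theta^b))$. By Proposition \ref{invertible}, for every $v\in\ell^2(\X)$,
\[
\|P_k^+v\|\le\kappa\|P_k^-W^xP_k^+v\|,\qquad\|P_k^-v\|\le\kappa\|P_k^+(W^x)^*P_k^-v\| .
\]
Both inequalities pass to the limit. Thus $W^x[\theta^b]$ and its adjoint are bounded below, and $W^x[\theta^b]$ is invertible.

Next we decompose this operator. For $a\ne b$, the only edges in the support of $\theta^b$ that meet a vertex $ku_a$, $k\ge1$, are those of $\rho^a$. Therefore the sets $D_a^\pm=D^\pm(\theta^b)\cap\mathcal R_a$ do not depend on the choice of $b\ne a$. Let $T_a:\ell^2(D_a^+)\to\ell^2(D_a^-)$ be the corresponding submatrix of $W^x$.

The remaining sites of $D^\pm(\theta^b)$ lie over the origin and form finite sets $E_b^\pm$. By \eqref{count},
\[
\#E_b^+-\#E_b^-=\frac cq\sum_{a\ne b}\varepsilon_a,\qquad\text{where }\ \varepsilon_a=[\w^x_a(0)+1]-[\w^x_a(0)]\equiv1\pmod q .
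\]
By Lemma \ref{HS}, $W^x[\theta^b]$ is a compact perturbation of the direct sum of the $T_a$, $a\ne b$, and the zero operator from $\ell^2(E_b^+)$ to $\ell^2(E_b^-)$. It follows that every $T_a$ is Fredholm, and that
\[
0=\ind W^x[\theta^b]=\sum_{a\ne b}\Big(\ind T_a+\frac{c\,\varepsilon_a}{q}\Big),\qquad0\le b\le q .
\]
Adding these $q+1$ equations shows that the sum over all $a$ vanishes too, so each summand is zero. Thus $c\,\varepsilon_a/q=-\ind T_a$ is an integer. Since $\varepsilon_a\equiv1\pmod q$, we conclude that $q$ divides $c$.
\end{proof}

\begin{remark}
For $q=2$ and $c=1$ the contradiction is easy to picture. Three rays leave a vertex, and each carries a number in $\frac12+\Z$. Any two of them form a line on which the matrix is invertible, so the numbers add up to zero in pairs, which is impossible.
\end{remark}

\section{Cylinders and products}\label{products}

Given $d\ge1$ and $q\ge2$, let $\w$ be the flow of Section \ref{none}, and let $t_p$ be the points that Theorem \ref{existence} provides for it. Put
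\[
\Omega_{d,q}=\bigcup_{p\in\Ss}(A_p+t_p),\qquad R=\max_{p,p'\in\Ss}|t_p-t_{p'}| .
\]
This set is bounded and measurable, and it contains a unit cube. We call $S\subset\Z^d$ \emph{separated} if the distance between any two of its points exceeds $R$. We can now solve Problem A.

\begin{theorem}\label{thm-cylinder}
Let $d\ge1$ and $q\ge2$. The set $\Omega=\Omega_{d,q}\subset\R^d$ has the following properties.
\begin{enumerate}
\item[(1)] $L^2(\Omega)$ has no Riesz basis of exponentials.
\item[(2)] $L^2(\Omega\times I)$ has a Riesz basis of exponentials for every bounded interval $I$ of positive length.
\item[(3)] Given $c\ge1$, there is a separated set $S\subset\Z^d$ with $c$ elements such that $L^2(\Omega+S)$ has a Riesz basis of exponentials if and only if $q$ divides $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $S$ is separated, the points $t_p+s$ with $p\in\Ss$ and $s\in S$ are distinct. So Theorem \ref{nonexistence} gives the necessity in (3), and the case $c=1$ is (1).

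By Theorem \ref{existence}, $\Omega\times\{1,\dots,q\}$ has a Riesz spectrum, and (2) follows from Lemma \ref{cyl}.

Finally let $c=qk$. The set $\{1,\dots,k\}\subset\Z$ has the spectrum $\{0,1/k,\dots,(k-1)/k\}$, so $\Omega\times\{1,\dots,q\}\times\{1,\dots,k\}$ has a Riesz spectrum. Apply Lemma \ref{fold} twice, with a large $M$ and then a much larger $M'$. We obtain a Riesz spectrum for $\Omega+S$, where
\[
S=\{(Mi+M'j)\ee:1\le i\le q,\ 1\le j\le k\}
\]
is separated and has $c$ elements.
\end{proof}

To solve Problem B we combine two obstructions of coprime orders, so that each factor supplies the copies that the other one needs.

\begin{theorem}\label{thm-product}
For all $d,d'\ge1$ there are bounded measurable sets $\Omega\subset\R^d$ and $\Omega'\subset\R^{d'}$ of positive measure such that $L^2(\Omega\times\Omega')$ has a Riesz basis of exponentials, and neither $L^2(\Omega)$ nor $L^2(\Omega')$ has one.
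\end{theorem}

\begin{proof}
By Theorem \ref{existence}, the sets $\Omega_{d,2}\times\{1,2\}$ and $\Omega_{d',3}\times\{1,2,3\}$ have Riesz spectra. Hence so does
\[
\Omega_{d,2}\times\Omega_{d',3}\times\{1,2\}\times\{1,2,3\}\subset\R^{d+d'}\times\Z^2 .
\]
Apply Lemma \ref{fold} to the last variable, with a coordinate vector $\ee$ of $\R^d$. Then apply it to the remaining discrete variable, with a coordinate vector $\ee'$ of $\R^{d'}$. For suitable large $M$ and $M'$ we obtain a Riesz spectrum for $\Omega\times\Omega'$, where
\[
\Omega=\Omega_{d,2}+\{M\ee,2M\ee,3M\ee\},\qquad\Omega'=\Omega_{d',3}+\{M'\ee',2M'\ee'\}
\]
and both sets of translations are separated. Since $2$ does not divide $3$ and $3$ does not divide $2$, Theorem \ref{thm-cylinder}(3) shows that neither factor has a Riesz spectrum.
\end{proof}

\begin{remark}
Suppose that a condition on $\Omega$ is necessary for $\Omega\times I$ to have a Riesz spectrum. By Theorem \ref{thm-cylinder}, it cannot be sufficient for $\Omega$ to have one in the class of all bounded measurable sets. The same applies to any condition that is necessary for the existence of a Riesz spectrum on some union of two separated translates of $\Omega$.
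\end{remark}

\begin{remark}
Our sets are bounded and measurable, which is the generality of the theorem of Greenfeld and Lev \cite{GrL16}. The cubes used in their construction are dense in $Q$, and we claim no topological regularity. We do not know the answer to Problems A and B for open sets, or for sets whose boundary has measure zero.
\end{remark}

\end{document}
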